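\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\rk}{\operatorname{rk}_p}
\newcommand{\type}{\operatorname{type}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cofib}{\operatorname{cofib}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[The Balmer spectrum by a dimension count]{The Balmer spectrum of a finite abelian group by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barthel, Hausmann, Naumann, Nikolaus, Noel, and Stapleton determined which chromatic types occur among the geometric fixed points of a finite $A$-spectrum, for $A$ a finite abelian group. We give a short proof of their theorem. The examples it requires come from powers of a lens space, whose Morava $K$-theories are too small to contain a certain representation of a symmetric group. Every admissible type function is then realized by an explicit formula.
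\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Extended abstract}

A finite genuine $G$-spectrum $X$ gives a finite spectrum $\Phi^HX$ for each subgroup $H$ of the finite group $G$, and at a prime $p$ each of these has a chromatic type. Balmer and Sanders \cite{BS17} listed the points of the Balmer spectrum of finite $G$-spectra, and showed that its topology is governed by the relations among these types. For abelian groups the relations were found in \cite{BHN19}, where derived algebraic geometry constrains the types and the partition complexes studied by Arone, Dwyer, Lesh, and Mahowald supply the examples. The answer for all finite groups has recently been given in \cite{Ope26} and \cite{BHLM26}. Both papers take the abelian case as an input.

Each half of the abelian theorem has been simplified before. The constraint has a short proof by character theory \cite{Kuh21} and an elementary one due to Balderrama and Kuhn \cite{BK24}. For the examples, Kuhn and Lloyd \cite{KL24} prove that each chromatic Smith theorem implies a Floyd inequality between dimensions of Morava $K$-theories, and then exhibit lens spaces that violate the relevant inequalities. Their implication uses Jeff Smith's criterion for an idempotent to vanish on a tensor power of a graded vector space \cite[App.~C]{Rav92}. To apply it, one must understand how the symmetric group acts on the Morava $K$-theory of a smash power. This is delicate at $p=2$, where $K(n)$ is not commutative.

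Our observation is that the action need not be understood at all: an algebra of $D\times D$ matrices has no nonzero module of dimension less than $D$. This remark and the hook length formula replace both Smith's criterion and the passage through Floyd inequalities, uniformly in $p$. We also write down a spectrum with any admissible type function, so the proof uses neither the classification of prime ideals nor the nilpotence, periodicity, and thick subcategory theorems.

\subsection*{Detailed description of the results}

Fix a prime $p$ and a finite abelian group $A$, and let $\Sp^\omega_{A,(p)}$ be the category of compact $p$-local genuine $A$-spectra. The \emph{type} of a finite $p$-local spectrum $Y$ is the least $n\geq0$ with $K(n)_*Y\neq0$, or $\infty$ if there is no such $n$. Here $K(0)=H\Q$. By \cite[Thm.~2.11]{Rav84}, $\type(Y)>n$ is equivalent to $K(n)_*Y=0$, so this agrees with the definition in \cite{BHN19}. For $X\in\Sp^\omega_{A,(p)}$ and a subgroup $B\subseteq A$, put
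\[
f_X(B)=\type(\Phi^BX),\qquad \rk(B)=\dim_{\mathbb{F}_p}B/pB .
\]

\begin{thm}[{\cite[Thm.~1.3]{BHN19}}]\label{thm:main}
Let $f$ be a function from the set of subgroups of $A$ to $\{0,1,\dots,\infty\}$. The following conditions are equivalent.
\begin{enumerate}[i)]
\item $f=f_X$ for some $X\in\Sp^\omega_{A,(p)}$.
\item $f(C)\leq f(B)+\rk(B/C)$ whenever $C\subseteq B\subseteq A$ and $B/C$ is a $p$-group.
\end{enumerate}
\end{thm}

The prime ideals of $\Sp^\omega_{A,(p)}$ are the subcategories $\cP(B,m)=\{X\mid f_X(B)\geq m\}$ for $1\leq m\leq\infty$, and their inclusions determine the topology of the Balmer spectrum \cite[Thms.~4.9 and 4.14, Cor.~8.19]{BS17}. So the next statement describes that space.

\begin{cor}[{\cite[Thm.~2.3]{BHN19}}]\label{cor:primes}
The inclusion $\cP(C,n)\subseteq\cP(B,m)$ holds if and only if $C\subseteq B$, the group $B/C$ is a $p$-group, and $n\geq m+\rk(B/C)$.
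\end{cor}

\subsection*{Outline of the proof of Theorem \ref{thm:main}}

There are two ingredients. First, fixed points under a cyclic $p$-group lower the type by at most one. This comes from inverting an Euler class in Lubin--Tate theory, and it gives i) $\Rightarrow$ ii).

Second, there is a finite $(\Z/p)^r$-spectrum of underlying type at least $r$ whose geometric fixed points have type $0$. We start from a manifold $Y$ whose fixed set has $d$ independent rational homology classes of even degree, while $\dim K(j)_*Y\leq d/16$ for $j<r$. For a suitable $N$, these $d$ classes produce an irreducible representation of $\Sigma_N$ of dimension greater than $(d/12)^N$ in the homology of the fixed set of $Y^N$. Its central idempotent $e$ is $p$-integral and cuts out a matrix algebra, which is too large to act nontrivially on $K(j)_*(Y^N)$. The example is the cofiber of $1-e$.

Pulling back and inducing these examples gives the largest type function with a prescribed value at one subgroup. Every $f$ satisfying ii) is a minimum of such functions, and so is realized by a direct sum.

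\subsection*{Organization of the paper}

Section \ref{sec:proofs} deduces the main results from the two ingredients, which are proved in Sections \ref{sec:cyclic} and \ref{sec:lens}. Besides standard properties of geometric fixed points and Morava $K$-theory, we quote the Bousfield class of a Landweber exact theory, the Lubin--Tate cohomology of a cyclic group, and textbook facts about Specht modules.

\subsection*{Acknowledgments of earlier work}

Section \ref{sec:cyclic} is essentially the argument of \cite{BK24}, which builds on \cite{HS96}; we only treat all cyclic groups in one calculation. The lens space is taken from \cite{KL24}, as is the idea of applying Smith's construction equivariantly. The partition in Lemma \ref{lem:idempotent} is Smith's. Determining the intermediate types from the two extreme ones, as in \eqref{eq:pinch}, is an idea of \cite{BHN19}. The Burnside ring is used to separate subgroups in \cite{BS17}, and type functions are also related to inclusions of primes in \cite{KL24}. What we add is the dimension count of Section \ref{sec:lens} and the direct assembly of Section \ref{sec:proofs}. The growth estimate behind the count is close in spirit to \cite{COT24}.

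\section{Proofs of the main results}\label{sec:proofs}

Here are the two ingredients. We write $\Phi^0X$ for the underlying spectrum of $X$.

\begin{thm}\label{thm:cyclic}
If $C$ is a cyclic $p$-group and $X\in\Sp^\omega_{C,(p)}$, then $f_X(0)\leq f_X(C)+1$.
\end{thm}

\begin{thm}\label{thm:example}
For $r\geq0$ and $\Delta=(\Z/p)^r$, there is an $F\in\Sp^\omega_{\Delta,(p)}$ with $f_F(0)\geq r$ and $f_F(\Delta)=0$.
\end{thm}

We use the following standard facts; see \cite{LMS86} and \cite[\S2]{BS17}. Geometric fixed points are exact and symmetric monoidal, preserve compact objects, and send $\Sigma^\infty Y_+$ to the suspension spectrum of the fixed set. For $C\subseteq B$, the functor $\Phi^C$ lifts to a functor from compact $B$-spectra to compact $B/C$-spectra, and $\Phi^{B/C}\Phi^C\simeq\Phi^B$. Pullback along a homomorphism $\phi$ satisfies $\Phi^C\phi^*\simeq\Phi^{\phi(C)}$. Since $A$ is abelian, $\Phi^C\Ind_B^AX$ is a sum of $[A:B]$ copies of $\Phi^CX$ if $C\subseteq B$, and is zero otherwise. Finally, a finite $B$-set $S$ defines a self-map $[S]$ of the sphere $B$-spectrum, and $\Phi^C[S]$ has degree $|S^C|$.

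\begin{proof}[Proof of Theorem \ref{thm:main}, i) $\Rightarrow$ ii)]
Let $k=\rk(B/C)$ and choose a chain $C=B_0\subseteq\dots\subseteq B_k=B$ with cyclic quotients. Theorem \ref{thm:cyclic}, applied to the $B_i/B_{i-1}$-spectrum $\Phi^{B_{i-1}}X$, gives $f_X(B_{i-1})\leq f_X(B_i)+1$. Hence $f_X(C)\leq f_X(B)+k$.
\end{proof}

\begin{prop}\label{prop:extremal}
For each subgroup $B\subseteq A$ and integer $m\geq0$, there is an $X_{B,m}\in\Sp^\omega_{A,(p)}$ with
\[
f_{X_{B,m}}(C)=\begin{cases}m+\rk(B/C)&\text{if $C\subseteq B$ and $B/C$ is a $p$-group,}\\ \infty&\text{otherwise.}\end{cases}
\]
\end{prop}

\begin{proof}
Take $\Delta$ and $F$ from Theorem \ref{thm:example} with $r=m+\rk(B)$. For $\Gamma\subseteq\Delta$, the implication just proved gives $r\leq f_F(\Gamma)+\rk(\Gamma)$ and $f_F(\Gamma)\leq\rk(\Delta/\Gamma)$. Thus
\begin{equation}\label{eq:pinch}
f_F(\Gamma)=r-\rk(\Gamma).
\end{equation}
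Choose $\phi\colon B\to\Delta$ with kernel $pB$. For $C\subseteq B$, the group $\phi(C)\cong(C+pB)/pB$ has rank $\rk(B)-\rk(B/C)$. So $\Phi^C\phi^*F$ has type $m+\rk(B/C)$.

Let $Q=\bigotimes_H\cofib([B/H])$, where $H$ runs over the subgroups of $B$ whose index is a prime other than $p$. The degree of $\Phi^C[B/H]$ is a $p$-local unit if $C\subseteq H$, and is zero otherwise. Therefore $\Phi^CQ$ is a nonempty sum of spheres if $B/C$ is a $p$-group, and is zero otherwise. It follows that
\[
X_{B,m}=\Ind_B^A(Q\otimes\phi^*F)
\]
has the stated types.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, ii) $\Rightarrow$ i)]
Put
\[
X=\bigoplus_{B\,:\,f(B)<\infty}X_{B,f(B)} .
\]
The type of a sum is the minimum of the types. So $f_X(C)$ is the minimum of $f(B)+\rk(B/C)$ over all $B\supseteq C$ for which $B/C$ is a $p$-group. By ii), every term is at least $f(C)$, and the term $B=C$ equals $f(C)$.
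\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:primes}]
The conditions are sufficient by Theorem \ref{thm:main}. Conversely, suppose that the inclusion holds, and let $0\leq t<m$ be an integer. Then $X_{B,t}\notin\cP(B,m)$, so $f_{X_{B,t}}(C)<n$. By Proposition \ref{prop:extremal}, $C\subseteq B$, the quotient is a $p$-group, and $t+\rk(B/C)<n$. As this holds for all $t<m$, we get $n\geq m+\rk(B/C)$, also when $m=\infty$.
\end{proof}

\section{Blue-shift for cyclic groups}\label{sec:cyclic}

This section proves Theorem \ref{thm:cyclic}. Say that a $p$-local Landweber exact ring spectrum $R$ has \emph{height $n$} if the ring $R_*/(v_0,\dots,v_{n-1})$ is nonzero and $v_n$ is a unit in it, where $v_0=p$. Such an $R$ has the Bousfield class of $K(0)\vee\dots\vee K(n)$ by \cite[Cor.~1.12]{Hov95}. So for a finite $p$-local spectrum $Y$,
\begin{equation}\label{eq:height}
R\otimes Y\simeq0\iff\type(Y)>n .
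\end{equation}

Let $n\geq1$, and let $E$ be the Lubin--Tate spectrum of height $n$ with $E_0=\Z_p[[u_1,\dots,u_{n-1}]]$. It is even periodic and Landweber exact. With $u_0=p$ and $u_n=1$, its $p$-series satisfies
\[
[p](t)\equiv u_it^{p^i}\mod(u_0,\dots,u_{i-1},t^{p^i+1})\qquad(0\leq i\leq n).
\]
Let $C$ be a cyclic $p$-group of order $q>1$. Then $E^*(BC)$ is even, and $E^0(BC)=E_0[[x]]/([q](x))$ is a finite free $E_0$-module, where $x$ is the Euler class of a faithful character \cite[\S5]{HKR00}. Write $\underline E=F(EC_+,E)$ for the Borel $C$-spectrum of $E$.

\begin{lemma}\label{lem:height}
The ring spectrum $T=\Phi^C\underline E$ is Landweber exact of height $n-1$.
\end{lemma}

\begin{proof}
Let $\chi$ be the $(q/p)$th power of the faithful character. Its Euler class is $y=[q/p](x)$. Since $\chi$ is trivial exactly on the proper subgroups of $C$, we have $T\simeq(S^{\infty\chi}\otimes\underline E)^C$, and the Thom isomorphism gives $T_*=E^{-*}(BC)[1/y]$. This is flat over $E_*$, so $T$ is Landweber exact.

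The ring $\cO=E_0/(u_0,\dots,u_{n-2})$ is a complete discrete valuation ring with uniformizer $u=u_{n-1}$. (For $n=1$ it is $\Z_p$.) We must show that $T_0\otimes_{E_0}\cO$ is nonzero and that $u$ is a unit in it. Over $\cO$ we can write $[p](t)=t^{p^{n-1}}g(t)$, where $g(0)=u$ and $g(t)$ is congruent modulo $u$ to a unit times $t^{p^n-p^{n-1}}$. As $[q](x)=[p](y)$, we find
\[
T_0\otimes_{E_0}\cO=S[1/y],\qquad S=\cO[[x]]/(g(y)).
\]
Modulo $u$, the series $g(y)$ is a unit times a positive power of $x$. By Weierstrass preparation, $S$ is a nonzero free $\cO$-module. The two properties of $g$ show that, in $S$, the element $y$ divides $u$ and $u$ divides a power of $y$. Hence $S[1/y]=S[1/u]\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cyclic}]
We may assume that $C\neq0$ and that $n=f_X(C)+1$ is finite. Suppose that $f_X(0)>n$. Then $E\otimes\Phi^0X\simeq0$ by \eqref{eq:height}. Since $X$ is dualizable,
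\[
\underline E\otimes X\simeq F(EC_+,E\otimes X)\simeq0 .
\]
Applying $\Phi^C$ gives $T\otimes\Phi^CX\simeq0$. By Lemma \ref{lem:height} and \eqref{eq:height}, $f_X(C)>n-1$, a contradiction.
\end{proof}

\section{The complexes built from a lens space}\label{sec:lens}

This section proves Theorem \ref{thm:example}. We recall what we need about Specht modules \cite[\S\S4, 8, 20]{Jam78}. A partition $\lambda$ of $N$ determines an absolutely irreducible representation $\rho\colon\Sigma_N\to GL_D(\Z)$ of dimension $D=N!/h$, where $h$ is the product of the hook lengths of $\lambda$. By construction, $\rho$ lies in the permutation module on the cosets of the Young subgroup of $\lambda$. It therefore occurs in $(\Q^d)^{\otimes N}$ if $\lambda$ has at most $d$ rows.

\begin{lemma}\label{lem:idempotent}
For each $d\geq1$ there are an $N\geq1$ and an idempotent $e\in\Z_{(p)}[\Sigma_N]$ with the following properties.
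\begin{enumerate}[i)]
\item $e$ acts nontrivially on $(\Q^d)^{\otimes N}$.
\item $e$ annihilates every representation of $\Sigma_N$ of dimension at most $(d/12)^N$ over a (graded) field of characteristic $0$ or $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda$ have rows of lengths $(p-1)d,\ (p-1)(d-1),\ \dots,\ p-1$, so that $N=(p-1)d(d+1)/2>pd^2/4$. A box with $\ell$ boxes below it has between $(p-1)\ell$ and $(p-1)\ell+p-2$ boxes to its right. Its hook length thus lies strictly between $p\ell$ and $p(\ell+1)$. Since $\ell<d$, we conclude that $h$ is prime to $p$ and that $h<(pd)^N$. Using $N!>(N/3)^N$, we get
\[
D=\frac{N!}{h}>\Bigl(\frac{N}{3pd}\Bigr)^N>\Bigl(\frac d{12}\Bigr)^N .
\]
By the Schur orthogonality relations, the element
\[
e_{ab}=\frac1h\sum_{\sigma\in\Sigma_N}\rho(\sigma^{-1})_{ba}\,\sigma\ \in\ \Z_{(p)}[\Sigma_N]\qquad(1\leq a,b\leq D)
\]
acts on $\rho$ as the $(a,b)$ matrix unit, and acts as zero on the other irreducible rational representations. So the $e_{ab}$ multiply as matrix units. The idempotent $e=\sum_ae_{aa}$ is the projector onto the $\rho$-isotypic part, which gives i).

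For any representation $M$ as in ii), we have $eM=\bigoplus_ae_{aa}M$, and $e_{ab}$ maps $e_{bb}M$ isomorphically onto $e_{aa}M$. So $\dim eM$ is a multiple of $D$. Since $\dim M<D$, it is zero.
\end{proof}

Let $V$ be the complex regular representation of $\Delta=(\Z/p)^r$, and let $L=S(V)/\mu_p$ be the quotient of its unit sphere by the $p$th roots of unity. This is a closed smooth $\Delta$-manifold, and hence a finite $\Delta$-complex. The following calculation is a case of one in \cite{KL24}.

\begin{lemma}\label{lem:lens}
The fixed set $L^\Delta$ consists of $p^r$ disjoint circles, and $K(j)_*L$ has dimension $2p^j$ over $K(j)_*$ for $0\leq j\leq r$.
\end{lemma}

\begin{proof}
The representation $V$ is the sum of the $p^r$ distinct characters of $\Delta$, all of which take values in $\mu_p$. So a unit vector gives a fixed point of $L$ exactly when it lies on one of these $p^r$ lines. Each line contributes a circle.

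The space $L$ is the circle bundle of the $p$th power of the tautological line bundle on $\mathbb{CP}^{p^r-1}$. Its Euler class in $K(j)^*[x]/(x^{p^r})$ is $[p](x)=v_jx^{p^j}$, and $v_j$ is a unit. Multiplication by this class has kernel and cokernel of dimension $p^j$. By the Gysin sequence, $K(j)^*L$ has dimension $2p^j$, and so does its dual $K(j)_*L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $Y=L^5$, with the diagonal action. Then $Y^\Delta$ consists of $p^{5r}$ five-dimensional tori, so $W=H_{\mathrm{even}}(Y^\Delta;\Q)$ has dimension $d=16p^{5r}$. On the other hand, for $j<r$ the K\"unneth theorem gives
\begin{equation}\label{eq:small}
\dim K(j)_*Y=(2p^j)^5\leq p^{5r}=d/16 .
\end{equation}
Take $N$ and $e$ from Lemma \ref{lem:idempotent} for this $d$. Permutations of the factors of $Y^N$ commute with $\Delta$, so $e$ defines a self-map of the compact $\Delta$-spectrum $Z=(\Sigma^\infty Y^N_+)_{(p)}$. Define
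\[
F=\cofib(1-e\colon Z\to Z).
\]

Let $j<r$. By \eqref{eq:small} and the K\"unneth theorem, $K(j)_*(Y^N)$ is a representation of $\Sigma_N$ over $K(j)_*$ of dimension at most $(d/16)^N$. So $e$ annihilates it, $1-e$ acts as the identity, and $K(j)_*\Phi^0F=0$. Thus $f_F(0)\geq r$.

The rational homology of $\Phi^\Delta Z$ is $H_*(Y^\Delta;\Q)^{\otimes N}$. It contains $W^{\otimes N}$, on which $\Sigma_N$ permutes the factors without signs because $W$ lies in even degrees. Since $eW^{\otimes N}\neq0$, the map $1-e$ is not injective on the rational homology of $\Phi^\Delta Z$. Hence $\Phi^\Delta F$ is rationally nontrivial, that is, $f_F(\Delta)=0$.
\end{proof}

\begin{rem}
Nothing about the action of $\Sigma_N$ on $K(j)_*(Y^N)$ was used except that it is linear. This is why odd-degree classes and the prime $2$ need no separate treatment. The fifth power serves only to absorb the constant $12$ in Lemma \ref{lem:idempotent}. By \eqref{eq:pinch}, the spectrum $\Phi^0F$ has type exactly $r$, so the existence of finite spectra of every type comes out of the proof and is not assumed.
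\end{rem}

\end{document}
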